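\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\BB{\mathbb B}
\def\cD{\mathcal D}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cT{\mathcal T}
\def\cU{\mathcal U}
\def\cV{\mathcal V}
\def\La{\Lambda}
\def\tg{\tilde g}
\DeclareMathOperator{\ran}{ran}
\renewcommand{\subset}{\subseteq}

\begin{document}

\title{Proper Free Maps Between Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Helton, Klep and McCullough proved that a continuous proper free map
between non-commutative domains in the same number of variables is
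bianalytic. They asked whether convexity restricts such a map further.

We show that if the domains are matrix convex and contain no complex
line, then every proper free map between them is, up to an affine change
of variables, {\it convexotonic}: it is a birational map built from the
multiplication table of a finite dimensional algebra. No continuity,
boundary regularity or irreducibility is assumed, and the pairs of domains
that occur are determined. For domains defined by linear matrix
inequalities this proves a conjecture of Augat, Helton, Klep and
McCullough. We also characterize the proper maps when the numbers of
variables differ.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Free maps are the analytic maps of several non-commuting matrix variables.
They are far more rigid than their commutative counterparts. By the main
theorem of Helton, Klep and McCullough \cite[Theorem 3.1]{HKM}, a proper
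free map is injective, and it is bianalytic if it is continuous and its
domain and codomain have the same number of variables. (Pascoe \cite{Pas}
later characterized injectivity by nonsingularity of the derivative.) For
arbitrary domains nothing more can be said, and \cite[\S3.1]{HKM} leaves
open what can be said for convex ones.

Augat, Helton, Klep and McCullough \cite[Conjecture 1.2]{AHKM} proposed an
answer for bounded domains given by linear matrix inequalities (LMIs): up
to affine maps, every bianalytic map is one of the rational maps they call
convexotonic, and the two inequalities differ by a unitary factor. They
proved this for generic LMIs and maps that extend past the boundary.
Helton, Klep, McCullough and Vol\v{c}i\v{c} replaced genericity by
irreducibility conditions, and settled the case where one domain is a
spectraball \cite[Theorems 1.5 and 1.1]{HKMV}. Domains with Reinhardt
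symmetry are studied in \cite{MT,McC,BM}. To our knowledge the general
case has remained open.

In this paper the conjecture is proved, and in a stronger form. The
domains may be any matrix convex domains without complex lines, so they
need not be bounded or be defined by an LMI. The map need only be proper.
For $g\ge2$ variables the condition on lines is necessary. When the
numbers of variables differ we obtain a normal form for proper maps,
which extends the one found for pencil balls in
\cite[Theorem 1.3]{HKM2}.

The arguments of \cite{AHKM,HKMV} analyze the boundary of the domain. Ours
takes place at the origin. We show that among all power series that
define a given domain by a norm inequality there is a smallest one, a
direct summand of all the others. It is a nonlinear version of Hamana's
injective envelope \cite{Ham}.

Section \ref{sec:maps} fixes terminology and collects preliminary facts.
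The main theorem is stated and proved in Section \ref{sec:main}. Section
\ref{sec:codim} treats maps between domains in different numbers of
variables, and Section \ref{sec:examples} gives examples in one variable.

\section{Free Maps and Convex Domains}
\label{sec:maps}

This section reviews free maps, attaches a power series to each convex
domain, and introduces convexotonic maps. We write $\BB(K_1,K_2)$ and
$\BB(H)$ for bounded operators between Hilbert spaces, and $T\succ0$ means
that $T$ is positive and invertible. Representations are unital
$*$-representations.

\subsection{Domains and Maps}

Let $M(\C)^g$ be the sequence $(M_n(\C)^g)_n$. A {\bf non-commutative
domain} $\cU\subset M(\C)^g$ is a sequence of connected open sets
$\cU(n)\subset M_n(\C)^g$, closed under direct sums and simultaneous
unitary similarity. It is {\bf bounded} if the norms of the entries of its
tuples are bounded independently of $n$, and {\bf convex} if each $\cU(n)$
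is convex. It is {\bf matrix convex} if $W^*XW\in\cU$ for all $X\in\cU$
and all isometries $W$; this implies convexity. A matrix convex domain is
{\bf line-free} if $\cU(1)$ contains no complex affine line.

A {\bf free map} $f:\cU\to\cV\subset M(\C)^{\tg}$ is a sequence of
functions $\cU(n)\to\cV(n)$ such that $X\Gamma=\Gamma Y$ implies
$f(X)\Gamma=\Gamma f(Y)$. It is continuous, analytic or {\bf proper} if
each of these functions is; proper means that preimages of compact sets
are compact. It is {\bf bianalytic} if it is analytic and has an analytic
free inverse. We use the following results from
\cite[Lemma 2.6, Proposition 2.5, Theorem 3.1]{HKM}. First,
\begin{equation}\label{eq:2x2}
 f\begin{pmatrix}X&X\Gamma-\Gamma Y\\0&Y\end{pmatrix}
 =\begin{pmatrix}f(X)&f(X)\Gamma-\Gamma f(Y)\\0&f(Y)\end{pmatrix}
\end{equation}
whenever $X$, $Y$ and the argument on the left lie in $\cU$. Second,
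continuous free maps are analytic. Third, if $g=\tg$ and both domains
contain $0$, then a continuous proper free map is bianalytic.

\subsection{Pencils and Their Cayley Transforms}

For $A\in\BB(H)^g$ and $X\in M_n(\C)^g$ put
\[
 \La_A(X)=\sum_jA_j\otimes X_j,\qquad L_A(X)=I+\La_A(X)+\La_A(X)^*,
\]
and $\cD_A=\{X:L_A(X)\succ0\}$. This is a matrix convex domain with
closure $\{X:L_A(X)\succeq0\}$. It is an {\bf LMI domain} if $H$ is finite
dimensional. A tuple of matrices $A$ is {\bf minimal} if no tuple of
smaller matrices defines $\cD_A$.

\begin{lemma}\label{lem:EW}
Every matrix convex domain $\cU$ containing $0$ has the form $\cD_A$. It
is line-free if and only if $A_1,\dots,A_g$ are linearly independent.
\end{lemma}

\begin{proof}
By the Effros--Winkler separation theorem \cite{EW}, for each
$Y\notin\overline\cU$ there is a matrix tuple $A^Y$ with
$L_{A^Y}\succeq0$ on $\overline\cU$ and $L_{A^Y}(Y)\not\succeq0$. Testing
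on small strictly upper triangular tuples in $\cU(2)$ bounds the $A^Y$
uniformly. Let $A$ be their direct sum (or $A=0$ if there are none). Now
$X\in\cU$ if and only if $X/r\in\overline\cU$ for some $0<r<1$, that is,
$L_A(X)\succeq(1-r)I$. So $\cU=\cD_A$. Finally, for $a\in\cU(1)$ the line
$a+\C v$ lies in $\cU(1)$ exactly when $\La_A(v)=0$.
\end{proof}

The {\bf Cayley transform} of the pencil is
\[
 \phi_A=\La_A(I+\La_A)^{-1}.
\]
If $L_A(X)\succeq0$, then $I+\La_A(X)$ has real part at least $\frac12$,
so it has an inverse of norm at most $2$. Wherever $I+\La_A$ is invertible,
\begin{equation}\label{eq:cayley}
 L_A=(I+\La_A)^*(I-\phi_A^*\phi_A)(I+\La_A),\qquad
 \La_A=\phi_A(I-\phi_A)^{-1}.
\end{equation}
Thus $X\in\cD_A$ if and only if $\phi_A(X)$ is defined and
$\|\phi_A(X)\|<1$.

\begin{proposition}\label{prop:auto}
Every free map from a non-commutative domain $\cU$ into a line-free matrix
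convex domain containing $0$ is analytic.
\end{proposition}

\begin{proof}
Let $f:\cU\to\cD_B$ with $B$ linearly independent. Fix $X\in\cU(n)$ and
$t>1$, and put $c=\|L_B(f(X))\|$. For $Y$ close to $X$, equation
\eqref{eq:2x2} applies with $\Gamma=tI$. Let
$\delta=\|\La_B(f(X)-f(Y))\|$. Since $L_B$ is positive at the right side
of \eqref{eq:2x2},
\[
 t^2\delta^2\le\|L_B(f(X))\|\,\|L_B(f(Y))\|\le c(c+2\delta)\le(c+\delta)^2.
\]
Hence $\delta\le c/(t-1)$. As $t$ is arbitrary, $f$ is continuous, and
therefore analytic.
\end{proof}

\subsection{Power Series and Nilpotent Tuples}

A {\bf series} is a formal sum $\phi=\sum_w\phi_w\,w$ over the nonempty
words in $x_1,\dots,x_g$, with coefficients in some $\BB(K_1,K_2)$. It is
{\bf nondegenerate} if $\phi_{x_1},\dots,\phi_{x_g}$ are linearly
independent. A tuple $X$ of matrices is {\bf nilpotent} if all long words
in $X$ vanish; equivalently, $X$ is unitarily similar to a strictly upper
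triangular tuple. At such a tuple $\phi(X)=\sum\phi_w\otimes w(X)$ is a
finite sum. Let
\[
 \cN(\phi)=\{X\text{ nilpotent}:\|\phi(X)\|\le1\}.
\]
Testing on $2\times2$ tuples shows that $\cN(\phi)$ determines whether
$\phi$ is nondegenerate. By \eqref{eq:cayley}, $\cN(\phi_A)$ is the set of
nilpotent tuples in $\overline{\cD_A}$.

An analytic free map $f$ on $\cD_A$ with $f(0)=0$ has a power series, again
written $f$, whose homogeneous parts give its Taylor expansion at $0$ at
every level \cite[Chapter 7]{KVV}. The series determines the map.
Continuing analytically along $tX$, we see that the two agree at each
nilpotent $X\in\cD_A$. We write $f'(0)$ for the derivative at level one; it
is the matrix of linear coefficients.

\begin{lemma}\label{lem:nil}
Let $A$ and $B$ be tuples of operators.
\begin{enumerate}[\rm(1)]
\item\label{it:det} If $\cN(\phi_A)\subset\cN(\phi_B)$, then
 $\cD_A\subset\cD_B$.
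\item\label{it:prop} If $f:\cD_A\to\cD_B$ is a proper analytic free map and
 $f(0)=0$, then $\cN(\phi_B\circ f)=\cN(\phi_A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{it:det} Let $X\in\cD_A$. The set
$\Omega=\{z\in\C:|z|<2,\ zX\in\cD_A\}$ is open and convex and contains $0$
and $1$. Let $\gamma$ map the unit disc conformally onto $\Omega$ with
$\gamma(0)=0$, and let $\gamma(a)=1$. Let $S_m$ be the compression of
multiplication by $\gamma$ on the Hardy space $H^2$ to the polynomials of
degree less than $m$. The tuple $X\otimes S_m$ is nilpotent, and
$L_A(X\otimes S_m)$ is a compression of the Toeplitz operator with the
nonnegative symbol $L_A(\gamma X)$. So $L_B(X\otimes S_m)\succeq0$ for all
$m$, and the Toeplitz operator with symbol $L_B(\gamma X)$ is nonnegative.
Compressing it to the reproducing kernel at $a$ gives $L_B(X)\succeq0$.
The same holds for $rX$ with $r>1$ close to $1$, so $X\in\cD_B$.

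\eqref{it:prop} If $X\in\cN(\phi_A)$, then $f(rX)\in\cD_B$ for $0<r<1$,
and letting $r\to1$ gives $X\in\cN(\phi_B\circ f)$. Conversely, let $X$ be
strictly upper triangular and suppose that the value $Y$ of the series $f$
at $X$ satisfies $L_B(Y)\succeq0$. Define $X_z$ and $Y_z$ by multiplying
each $(a,b)$ entry, $a<b$, by $z^{b-a}$. The series $f$ sends $X_z$ to
$Y_z$. The function $L_B(Y_z)$ is harmonic in $z$ and equals $I$ at $0$.
It is nonnegative for $|z|=1$, where $Y_z$ is unitarily similar to $Y$. By
Harnack's inequality, $Y_t\in\cD_B$ for $0\le t<1$. The set of $t\in[0,1)$
with $X_t\in\cD_A$ is open and contains $0$, and it is closed in $[0,1)$
because $f$ is proper. So it is all of $[0,1)$, and $L_A(X)\succeq0$.
\end{proof}

\subsection{Convexotonic Maps}

Following \cite{AHKM}, a tuple $\Xi\in M_g(\C)^g$ is {\bf convexotonic} if
$\Xi_k\Xi_j=\sum_s(\Xi_j)_{k,s}\Xi_s$ for all $j,k$. These tuples are the
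multiplication tables of $g$-dimensional associative algebras. Writing $x$
as a row, the associated {\bf convexotonic map} is
\[
 p_\Xi(x)=x\,(I-\La_\Xi(x))^{-1}.
\]
For matrices, the first part of the next proposition is
\cite[Theorem 1.1]{AHKM}, and the second is close to the one term
Positivstellensatz argument of that paper.

\begin{proposition}\label{prop:ct}
Let $A\in\BB(H)^g$ be linearly independent and let $C\in\BB(H)$ be unitary.
\begin{enumerate}[\rm(1)]
\item\label{it:ct1} Suppose $\Xi\in M_g(\C)^g$ satisfies
\begin{equation}\label{eq:table}
 A_k(C-I)A_j=\sum_s(\Xi_j)_{k,s}A_s\qquad(1\le j,k\le g).
\end{equation}
Then $\Xi$ is convexotonic, $I-\La_\Xi$ is invertible on $\cD_A$, and
$p_\Xi:\cD_A\to\cD_{CA}$ is bianalytic with inverse $p_{-\Xi}$.
\item\label{it:ct2} Suppose $f$ is a $g$-tuple of scalar series with
$\phi_{CA}\circ f=C\phi_A$. Then \eqref{eq:table} holds for some $\Xi$,
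and $f=p_\Xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $R=(C-I)A$. In case \eqref{it:ct1} we have
$R_kR_j=\sum_s(\Xi_j)_{k,s}R_s$, and expanding $(A_iR_k)R_j=A_i(R_kR_j)$
shows that $\Xi$ is convexotonic. For $X\in\cD_A(n)$ and
$Y\in M_n(\C)^g$, equation \eqref{eq:table} gives
\[
 \La_A\big(Y(I-\La_\Xi(X))\big)=\La_A(Y)(I-\La_R(X)).
\]
The operator $I-\La_R(X)=(I-C\phi_A(X))(I+\La_A(X))$ is invertible and
$\La_A$ is injective. Hence $I-\La_\Xi(X)$ is invertible, and
\begin{equation}\label{eq:Lap}
 \La_A(p_\Xi(X))=\La_A(X)(I-\La_R(X))^{-1}
 =\phi_A(X)(I-C\phi_A(X))^{-1}.
\end{equation}
It follows that $\phi_{CA}(p_\Xi(X))=C\phi_A(X)$, so $p_\Xi(X)\in\cD_{CA}$.
The triple $(CA,C^*,-\Xi)$ also satisfies \eqref{eq:table}. So $p_{-\Xi}$
maps $\cD_{CA}$ to $\cD_A$, and the two maps are mutually inverse because
$\phi_A$ and $\phi_{CA}$ are injective.

In case \eqref{it:ct2}, solving for $\La_A(f)$ gives
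$\La_A(f)=\La_A(I-\La_R)^{-1}$. The coefficient of $x_kx_j$ shows that
$A_kR_j$ lies in the span of $A$, which is \eqref{eq:table}. Then
$f=p_\Xi$ by \eqref{eq:Lap}.
\end{proof}

\section{A Proper Map Between Convex Domains is Convexotonic}
\label{sec:main}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $\cU,\cV\subset M(\C)^g$ be matrix convex domains containing $0$, with
$\cV$ line-free, and let $f:\cU\to\cV$ be a proper free map.
\begin{enumerate}[\rm(1)]
\item\label{it:m1} There are a convexotonic tuple $\Xi$ and an invertible
 affine map $\ell$ of $\C^g$ such that $f=\ell\circ p_\Xi$ on $\cU$. In
 particular, $f$ is bianalytic and birational.
\item\label{it:m2} If $f(0)=0$ and $f'(0)=I$, then there are a linearly
 independent tuple $A$ of operators, a unitary $C$ and a tuple $\Xi$
 satisfying \eqref{eq:table} such that
 \[
  \cU=\cD_A,\qquad\cV=\cD_{CA},\qquad f=p_\Xi.
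 \]
\item\label{it:m3} If one of $\cU,\cV$ is an LMI domain, then $A$ and $C$
 in \eqref{it:m2} can be chosen to be matrices.
\end{enumerate}
\end{theorem}

By Proposition \ref{prop:ct}, every triple $(A,C,\Xi)$ as in \eqref{it:m2}
gives a proper map, so the classification is complete. Item \eqref{it:m3}
proves \cite[Conjecture 1.2]{AHKM}. The algebra in that conjecture is the
span of the $(C-I)A_j$, which has dimension at most $g$. Corollary
\ref{cor:minimal} gives a version for prescribed minimal tuples.

For bounded domains, convexity in the weaker sense used in \cite{HKM} is
enough.

\begin{corollary}\label{cor:levelwise}
A proper free map $f:\cU\to\cV$ between bounded convex non-commutative
domains in $M(\C)^g$ containing $0$ has the form $\ell\circ p_\Xi$.
\end{corollary}

\begin{proof}
Let $\widehat\cU$ consist of all $X$ with $X\oplus Y\in\cU$ for some $Y$.
It contains $\cU$, is open and bounded, and is closed under direct sums,
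direct summands and unitary similarity. It is convex, since two choices of
$Y$ can be padded with zeros to a common size. Averaging a $2\times2$ block
tuple with its conjugate by $I\oplus(-I)$ now shows that $\widehat\cU$ is
matrix convex. Define $\widehat\cV$ in the same way.

Proposition \ref{prop:auto}, applied to $f:\cU\to\widehat\cV$, shows that
$f$ is analytic. Hence $f:\cU\to\cV$ is bianalytic. The tuple
$f(X\oplus Y)$ commutes with $I\oplus0$, so it is block diagonal; call its
first block $\widehat f(X)$. Intertwiners of the form $\Gamma\oplus0$ show
that $\widehat f(X)$ does not depend on $Y$ and that
$\widehat f:\widehat\cU\to\widehat\cV$ is a free map. It is continuous and
extends $f$. The same construction applied to $f^{-1}$ gives a continuous
inverse. So $\widehat f$ is proper, and Theorem \ref{thm:main} applies.
\end{proof}

The proof of Theorem \ref{thm:main} rests on a statement about arbitrary
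series, in which convexity plays no part. Say that $\psi$ is a
{\bf summand} of $\chi$ if there are isometries $U,V$ with
\begin{equation}\label{eq:summand}
 \chi\,V=U\psi,\qquad U^*\chi=\psi\,V^*.
\end{equation}
Equivalently, $\chi=\psi\oplus h$ for some series $h$, after separate
unitary changes of basis in the source and the target. If $\pi$ is a
representation, $\pi(\chi)$ is the series with coefficients $\pi(\chi_w)$.

\begin{theorem}\label{thm:env}
Let $\phi$ be a nondegenerate series with coefficients in $\BB(H)$. There
is a series $\psi$ with coefficients in some $\BB(K_1,K_2)$ such that
$\cN(\psi)=\cN(\phi)$ and the following holds. If $\chi$ is a series with
coefficients in $\BB(H')$ and $\cN(\chi)=\cN(\phi)$, then $\psi$ is a
summand of $\pi(\chi)$ for some representation $\pi$ of $\BB(H')$. If
moreover $\dim H'<\infty$, then $K_1$ and $K_2$ are finite dimensional and
$\psi$ is a summand of $\chi$.
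\end{theorem}

We call $\psi$ an {\bf envelope} of $\phi$. Its construction occupies the
next three subsections.

\subsection{Formal Maps and an Extension Lemma}

Let $M$ and $N$ be vector spaces. A {\bf formal map} $F$ from $M$ to $N$ is
a sequence of multilinear maps $F_k:M^k\to N$, $k\ge1$. It acts on strictly
upper triangular matrices $Z$ with entries in $M$ by
\[
 F(Z)_{a,b}=\sum_k\ \sum_{a=i_0<\dots<i_k=b}
 F_k(Z_{i_0,i_1},\dots,Z_{i_{k-1},i_k}).
\]
If $Z$ has $z_1,\dots,z_k$ on the superdiagonal and zeros elsewhere, then
the upper right entry of $F(Z)$ is $F_k(z_1,\dots,z_k)$. Series are the
formal maps from $\C^g$. Formal maps compose by
\[
 (F\circ G)_k=\sum_m\ \sum_{k_1+\dots+k_m=k}F_m(G_{k_1},\dots,G_{k_m}),
\]
and $(F\circ G)(Z)=F(G(Z))$.

If $M$ and $N$ are operator spaces, call $F$ {\bf contractive} if
$\|F(Z)\|\le1$ whenever $\|Z\|\le1$. In that case $\|F_k\|\le1$ for all
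$k$, the map $F_1$ is completely contractive, and
$\cN(\phi)\subset\cN(F\circ\phi)$ for every series $\phi$ with coefficients
in $M$. Linear complete contractions are contractive formal maps. By
Tychonoff's theorem, the contractive formal maps from $M$ to $\BB(H)$ form
a compact Hausdorff space under pointwise weak operator convergence of each
$F_k$. For fixed $G$, the map $F\mapsto F\circ G$ is continuous.

The next lemma is a formal version of the extension theorems of Agler and
McCarthy \cite{AM} and of Ball, Marx and Vinnikov \cite{BMV}. We derive it
from the theorem of Blecher, Ruan and Sinclair \cite{BRS}: the quotient of
a unital operator algebra by a proper closed ideal admits a unital
completely isometric homomorphism into some $\BB(\cK)$.

\begin{lemma}\label{lem:ext}
Let $\phi$ and $\chi$ be series with coefficients in $\BB(H)$ and
$\BB(H')$. If $\phi$ is nondegenerate and $\cN(\phi)\subset\cN(\chi)$, then
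$\chi=F\circ\phi$ for a contractive formal map $F$ from $\BB(H)$ to
$\BB(H')$.
\end{lemma}

\begin{proof}
By compactness we may compress $\chi$ to a finite dimensional subspace, so
that $H'=\C^s$. For the same reason it suffices, given $m\ge1$ and $0<r<1$,
to find a contractive $F$ such that $F\circ\phi$ and $r\chi$ agree in
degrees at most $m$.

Let $\cF$ consist of all sums $p$ of a constant $p_0$ and a formal map from
$\BB(H)$ to $\C$ such that
\[
 \|p\|=\sup\{\|p(Z)\|:Z\text{ strictly upper triangular},\ \|Z\|\le1\}<\infty.
\]
The product $(pq)_k=\sum_ip_i\otimes q_{k-i}$ satisfies
$(pq)(Z)=p(Z)q(Z)$. Since $\|p_k\|\le\|p\|$, the algebra $\cF$ is complete,
and $p\mapsto\bigoplus_Zp(Z)$ makes it a unital operator algebra. It
contains the bounded linear functionals on $\BB(H)$, since these are
completely bounded.

Let $\cP$ be the free algebra $\C\langle x\rangle$ modulo the words of
length greater than $m$. Then $\rho(p)=p\circ\phi$ defines a bounded unital
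homomorphism $\rho:\cF\to\cP$. By nondegeneracy there are functionals
$\lambda_j$ with $\rho(\lambda_j)=x_j+\text{higher order terms}$. These
elements generate $\cP$, so $\rho$ is onto. Give $\cP$ the quotient matrix
norms, let $\sigma:\cP\to\BB(\cK)$ be a unital completely isometric
homomorphism, and put $X_j=\sigma(x_j)$.

Words in $X$ of length greater than $m$ vanish. So each finite subset of
$\cK$ lies in a finite dimensional $X$-invariant subspace. Let $Y$ be the
restriction of $X$ to such a subspace; it is nilpotent. Let $\lambda$ be
the compression of $\BB(H)$ to a finite dimensional subspace of $H$. It is
a matrix over $\cF$ of norm at most one, and $\lambda(\phi(Y))$ is a
restriction of $\sigma\rho(\lambda)$. Thus $\|\lambda(\phi(Y))\|\le1$ for
all such $\lambda$, that is, $Y\in\cN(\phi)$. Hence $\|\chi(Y)\|\le1$ for
all such $Y$, and so $\|\chi(X)\|\le1$.

This says that the class of $\chi$ in $M_s(\cP)$ has quotient norm at most
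one. Therefore the class of $r\chi$ lifts to some $F\in M_s(\cF)$ with
$\|F\|\le1$. The constant term of $F$ is that of $r\chi$, namely zero, so
$F$ is the required map.
\end{proof}

\subsection{A Splitting Lemma}

A {\bf ternary ring of operators} (TRO) is a closed subspace
$\cT\subset\BB(K_1,K_2)$ with $\cT\cT^*\cT\subset\cT$. By shrinking $K_1$
and $K_2$ we always assume that $\cT K_1$ and $\cT^*K_2$ have dense spans.
The following Schwarz lemma is in the spirit of the structure theorem for
ball maps in \cite{HKM2}.

\begin{lemma}\label{lem:split}
Let $\cT\subset\BB(K_1,K_2)$ be a TRO and let $G$ be a contractive formal
map from $\cT$ to $\BB(H)$. Suppose $U:K_2\to H$ and $V:K_1\to H$ are
contractions with $U^*G_1(z)V=z$ for all $z\in\cT$. Then $U$ and $V$ are
isometries, and
\begin{equation}\label{eq:split}
\begin{aligned}
 G_1(z)V&=Uz,&\qquad U^*G_1(z)&=zV^*,\\
 G_k(z_1,\dots,z_k)V&=0,&\qquad U^*G_k(z_1,\dots,z_k)&=0\qquad(k\ge2).
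\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Fix a contraction $z\in\cT$, a unit vector $\xi\in K_1$ and
$\varepsilon>0$. We first find a finite column $c$ over $\cT$ with first
entry $z$ such that
\[
 \|c\|\le1,\qquad\|c\xi\|^2\ge1-\varepsilon.
\]
Let $D=(I-z^*z)^{1/2}$. For a finite column $u$ over $\cT$ and $\delta>0$,
let $c$ be $z$ stacked on $u(\delta+u^*u)^{-1/2}D$. Its entries lie in
$\cT$, which is a right module over the unital $C^*$-algebra generated by
$\cT^*\cT$. Moreover
\[
 c^*c=z^*z+D\,u^*u(\delta+u^*u)^{-1}D\preceq I.
\]
As $\delta\to0$, the operator $u^*u(\delta+u^*u)^{-1}$ tends strongly to
the projection onto $\overline{\ran u^*}$. These projections increase to
$I$ as entries are added to $u$. So a suitable choice of $u$ and $\delta$
gives the required $c$.

Since $\|c\xi\|\le\|G_1(c)V\xi\|\le\|V\xi\|$, the map $V$ is an isometry.
Using rows in place of columns, so is $U$.

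Now let $k\ge2$ and let $z_1,\dots,z_{k-1}\in\cT$ be contractions. Let $Z$
be the block matrix whose superdiagonal blocks are
\[
 z_1,\ \dots,\ z_{k-2},\ \begin{pmatrix}z_{k-1}&0&\cdots&0\end{pmatrix},\ c
\]
and whose other blocks vanish. Then $\|Z\|\le1$, and the last column of
$G(Z)$ contains both $G_k(z_1,\dots,z_{k-1},z)$ and $G_1(c)$. Applying this
column to $V\xi$ gives
\begin{align*}
 1&\ge\|G_k(z_1,\dots,z_{k-1},z)V\xi\|^2+\|G_1(c)V\xi\|^2\\
 &\ge\|G_k(z_1,\dots,z_{k-1},z)V\xi\|^2+\|(I-UU^*)G_1(z)V\xi\|^2+\|c\xi\|^2.
\end{align*}
As $\varepsilon$ is arbitrary, the first two terms in the last line vanish.
This proves the identities on the left in \eqref{eq:split}. Those on the
right follow in the same way from the first row of $G(Z)$, with a row as
the first superdiagonal block of $Z$.
\end{proof}

\subsection{Construction of the Envelope}

We use three standard results.
\begin{enumerate}[\rm(a)]
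\item\label{it:ellis} Let $\cS$ be a compact Hausdorff semigroup in which
 each map $F\mapsto FG$ is continuous. Then $\cS$ has a minimal left ideal,
 and this ideal contains an idempotent $P$ \cite[Corollary 2.6]{HS}. By
 minimality, for each $F\in\cS$ there is $S\in\cS$ with $SFP=P$.
\item\label{it:young} The range of a completely contractive idempotent
 linear map on $\BB(H)$ is completely isometric to a TRO (\cite{You}; see
 \cite[\S4.4]{BLM}). If the range is finite dimensional, the TRO can be
 taken to be a block diagonal sum
 $\bigoplus_i\BB(\C^{n_i},\C^{m_i})$ \cite{Smi}.
\item\label{it:witt} Each complete contraction from a unital $C^*$-algebra
 to $\BB(K_1,K_2)$ has the form $U^*\pi(\cdot)V$ with $\pi$ a
 representation and $U,V$ contractions \cite[Theorem 8.4]{Pau}.
\end{enumerate}
Sinclair \cite{Sin} used \eqref{it:ellis} to construct injective envelopes
of operator spaces; we apply his idea to nonlinear maps. Extending
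biholomorphisms of varieties to their ambient balls, and then studying the
self-maps that fix a variety, is a method used in \cite{SSS,SS}.

\begin{proof}[Proof of Theorem {\rm\ref{thm:env}}]
Let $\cS$ be the set of contractive formal maps $F$ from $\BB(H)$ to itself
with $F\circ\phi=\phi$. It contains the identity and is a semigroup under
composition to which \eqref{it:ellis} applies. Let $P$ be the idempotent
given there. Then $\Pi=P_1$ is a completely contractive idempotent. Put
\[
 \cT=\ran\Pi,\qquad\psi=\Pi\circ\phi.
\]
Using \eqref{it:young}, identify $\cT$ with a TRO in $\BB(K_1,K_2)$, block
diagonal as in \eqref{it:young} if $\dim\cT<\infty$.

\smallskip
{\it Step 1: $P\circ\psi=\phi$.} The contractive formal self-map
$R=\Pi\circ P|_{\cT}$ of $\cT$ has $R_1=\mathrm{id}$. We apply Cartan's
iteration argument. If $k\ge2$ were least with $R_k\ne0$, the $m$-th
iterate of $R$ would have $k$-th term $mR_k$, which is impossible for large
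$m$. So $R$ is the identity. Put $\phi'=P\circ\psi$. Then
\[
 P\circ\phi'=\phi',\qquad P\circ\phi=\phi,\qquad
 \Pi\circ\phi'=\psi=\Pi\circ\phi.
\]
Suppose $w$ is a shortest word with $\phi_w\ne\phi'_w$. The coefficient of
$w$ in $P\circ\phi-P\circ\phi'$ is then $\Pi(\phi_w-\phi'_w)=0$. It also
equals $\phi_w-\phi'_w$, a contradiction. Thus $\phi'=\phi$. Since $\Pi$
and $P$ are contractive, $\cN(\psi)=\cN(\phi)$.

\smallskip
{\it Step 2: $\psi$ is a summand of $\pi(\chi)$.} Suppose
$\cN(\chi)=\cN(\phi)$. Then $\chi$ is nondegenerate, and Lemma
\ref{lem:ext} gives contractive formal maps $F,F'$ with $F\circ\phi=\chi$
and $F'\circ\chi=\phi$. Since $F'\circ F\in\cS$, there is $S\in\cS$ with
\[
 S\circ F'\circ F\circ P=P.
\]
Let $G=F\circ P|_{\cT}$. By Step 1, $G\circ\psi=\chi$. Comparing linear
terms in the display shows that the complete contraction
$\Pi S_1F'_1:\BB(H')\to\cT$ is a left inverse of $G_1$. Write it as
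$U^*\pi(\cdot)V$ using \eqref{it:witt}. Lemma \ref{lem:split} applies to
$\pi\circ G$. Substituting $\psi$ in \eqref{eq:split} yields
$\pi(\chi)V=U\psi$ and $U^*\pi(\chi)=\psi V^*$.

\smallskip
{\it Step 3: the case $\dim H'<\infty$.} Since $G_1$ is injective, $\cT$ is
finite dimensional. So $\cT=\bigoplus_i\BB(\C^{n_i},\C^{m_i})$, and $K_1$
and $K_2$ are finite dimensional. The representation $\pi$ is a multiple of
the identity representation. Write $U$ and $V$ accordingly as columns
$(U_\alpha)$ and $(V_\alpha)$. Each pair $U_\alpha,V_\alpha$ satisfies
\eqref{eq:split} for $G$. In particular,
\[
 U_\alpha^*U_\beta\,z=U_\alpha^*G_1(z)V_\beta=z\,V_\alpha^*V_\beta
 \qquad(z\in\cT).
\]
Taking $z$ of rank one shows that $U_\alpha^*U_\beta$ and
$V_\alpha^*V_\beta$ are block diagonal, and that both act on the $i$-th
block as the same scalar $c_i(\alpha,\beta)$. Since
$\sum_\alpha c_i(\alpha,\alpha)=1$, we can choose $\alpha_i$ with
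$c_i:=c_i(\alpha_i,\alpha_i)>0$. Define $U'=c_i^{-1/2}U_{\alpha_i}$ on
$\C^{m_i}$ and $V'=c_i^{-1/2}V_{\alpha_i}$ on $\C^{n_i}$. Then $U'$ and
$V'$ are isometries into $H'$ that satisfy \eqref{eq:split} for $G$. Hence
$\psi$ is a summand of $\chi$.
\end{proof}

\subsection{Proof of the Main Theorem}

Convexity enters through the observation that a summand of a Cayley
transform is again, in essence, a Cayley transform.

\begin{lemma}\label{lem:julia}
Suppose $\psi$ has coefficients in $\BB(K_1,K_2)$ and is a summand of
$\phi_B$ for some tuple $B$. Let $E_j=\psi_{x_j}$. There is a unitary
$J:K_2\oplus K_1\to K_1\oplus K_2$ such that the tuple $A_j=J(E_j\oplus0)$
on $K_1\oplus K_2$ satisfies
\[
 \phi_A=J(\psi\oplus0).
\]
\end{lemma}

\begin{proof}
Let $U,V$ be as in \eqref{eq:summand} and put $T=V^*U$. For a nonempty word
$w$ we have $(\phi_B)_{x_jw}=-B_j(\phi_B)_w$. Hence
\[
 \psi_{x_jw}=-U^*B_j\,(\phi_B)_wV=-E_jV^*U\psi_w=-E_jT\psi_w,
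\]
so $\psi=\La_E-\La_ET\La_E+\La_ET\La_ET\La_E-\cdots$. Since $T$ is a
contraction,
\[
 J=\begin{pmatrix}T&(I-TT^*)^{1/2}\\(I-T^*T)^{1/2}&-T^*\end{pmatrix}
\]
is unitary. Now expand $\phi_A$, using
$(a\oplus0)J(b\oplus0)=aTb\oplus0$ for $a,b\in\BB(K_1,K_2)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
By Proposition \ref{prop:auto}, $f$ is analytic, so it is bianalytic by
\cite[Theorem 3.1]{HKM}. The affine map $\ell(x)=f(0)+f'(0)x$ is
invertible, and $\ell^{-1}(\cV)$ is a line-free matrix convex domain
containing $0$. Replacing $f$ by $\ell^{-1}\circ f$ reduces \eqref{it:m1}
to \eqref{it:m2}.

Assume then that $f(0)=0$ and $f'(0)=I$. Write $\cU=\cD_{A'}$ and
$\cV=\cD_{B'}$, using matrices when possible. The tuple $B'$ is linearly
independent, and by Lemma \ref{lem:nil}\eqref{it:prop},
\[
 \cN(\phi_{A'})=\cN(\phi_{B'}\circ f).
\]
In particular $\phi_{A'}$ is nondegenerate. Let $\psi$ be its envelope and
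let $E_j=\psi_{x_j}$; the $E_j$ are linearly independent. By Theorem
\ref{thm:env}, there are representations $\pi,\pi'$ such that $\psi$ is a
summand of both $\phi_{\pi(A')}$ and $\phi_{\pi'(B')}\circ f$. Therefore
$\psi'=\psi\circ f^{-1}$ is a summand of $\phi_{\pi'(B')}$. It has the same
linear coefficients $E_j$ as $\psi$. Also $\cN(\psi')=\cN(\phi_{B'})$,
because the series $f$ acts bijectively on nilpotent tuples.

Apply Lemma \ref{lem:julia} to $\psi$ and to $\psi'$. We get unitaries
$J,J'$ such that $A=J(E\oplus0)$ and $B=J'(E\oplus0)$ satisfy
\[
 \phi_A=J(\psi\oplus0),\qquad\phi_B=J'(\psi'\oplus0).
\]
Thus $\cN(\phi_A)=\cN(\phi_{A'})$ and $\cN(\phi_B)=\cN(\phi_{B'})$. Lemma
\ref{lem:nil}\eqref{it:det} gives $\cD_A=\cU$ and $\cD_B=\cV$. With
$C=J'J^*$ we have $B=CA$ and
\[
 \phi_{CA}\circ f=J'(\psi\oplus0)=C\phi_A.
\]
By Proposition \ref{prop:ct}, equation \eqref{eq:table} holds, $p_\Xi$ is
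analytic on $\cU$, and $f$ and $p_\Xi$ have the same power series. So
$f=p_\Xi$ on $\cU$, which proves \eqref{it:m2}.

If $A'$ or $B'$ consists of matrices, then $K_1\oplus K_2$ is finite
dimensional by Theorem \ref{thm:env}. This proves \eqref{it:m3}.
\end{proof}

\subsection{The Hypotheses are Needed}

Suppose $g\ge2$ and $\cV=\cD_B$ contains a complex line. After a linear
change of variables $B_g=0$, and
\[
 x\mapsto(x_1,\dots,x_{g-1},\,x_g+\sin x_1)
\]
is a bianalytic self-map of $\cV$ that is not rational. Thus, for $g\ge2$,
a matrix convex domain containing $0$ has only rational automorphisms if
and only if it is line-free.

The lines are the only source of flexibility. In suitable linear
coordinates, any two matrix convex domains containing $0$ have the form
$\cU_0\times M(\C)^k$ and $\cV_0\times M(\C)^l$ with $\cU_0,\cV_0$
line-free. Let $f$ be a bianalytic map between them. Liouville's theorem,
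applied to a Cayley transform for $\cV_0$, shows that the $\cV_0$ component
of $f$ does not depend on the last $k$ variables. The analogous statement
holds for $f^{-1}$. So $f$ induces a bianalytic map $\cU_0\to\cV_0$, to
which Theorem \ref{thm:main} applies.

Convexity of one domain is not enough. On $\cU=\{X:\|X\|<1\}$ the map
$f(x)=x+x^3/4$ satisfies $\|f(X)-f(Y)\|\ge\|X-Y\|/4$. It is therefore
bianalytic onto the bounded non-commutative domain $f(\cU)$, but neither
$f$ nor $f^{-1}$ is a M\"obius map.

Finally, the numbers of variables must agree. If $h$ is any analytic
self-map of the unit disc, then by von Neumann's inequality
$x\mapsto(x,h(x))$ is a proper map from $\cU$ to $\cU\times\cU$.

\section{Maps in Different Numbers of Variables}
\label{sec:codim}

The last example turns out to be typical: after a Cayley transform, a
proper map is the direct sum of a fixed rational map and a remainder.

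For a tuple $A$, let $\ran A$ be the closed span of the ranges of the
$A_j$. The coefficients of $\phi_A$ vanish on $(\ran A^*)^\perp$ and take
values in $\ran A$. Let $\phi_A^\circ$ be the series $\phi_A$ with its
coefficients regarded as operators from $\ran A^*$ to $\ran A$.

\begin{theorem}\label{thm:codim}
Let $\cU\subset M(\C)^g$ be a line-free matrix convex domain containing
$0$. There is a tuple $A$ with $\cU=\cD_A$ that has the following
properties, for every linearly independent $B\in\BB(H')^{\tg}$ and every
free map $f:\cU\to\cD_B$ with $f(0)=0$.
\begin{enumerate}[\rm(1)]
\item\label{it:c1} The map $f$ is proper if and only if $\phi_A^\circ$ is a
 summand of $\phi_{\pi(B)}\circ f$ for some representation $\pi$ of
 $\BB(H')$.
\item\label{it:c2} If $f$ is proper and $\dim H'<\infty$, then $\cU$ is an
 LMI domain and there are unitaries $U,V$ and a series $h$ such that
 \[
  \phi_B(f(x))=U\begin{pmatrix}\phi_A^\circ(x)&0\\0&h(x)\end{pmatrix}V^*.
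 \]
\end{enumerate}
If $\cU$ is an LMI domain, then every minimal tuple $A$ for $\cU$ has these
properties.
\end{theorem}

\begin{corollary}\label{cor:left}
Every proper free map $f$ between line-free LMI domains has a left inverse
that is a free rational map, defined on the whole codomain.
\end{corollary}

\begin{proof}
After a translation we have $f:\cD_A\to\cD_B$ with $f(0)=0$, $A$ minimal
and $B$ a tuple of matrices. By Theorem \ref{thm:codim}\eqref{it:c2}, there
are contractions $W_1,W_2$ such that $\omega=W_1^*\phi_BW_2$ satisfies
$\omega\circ f=\phi_A$. Since $\|\omega\|<1$ on $\cD_B$, the rational
function $\omega(I-\omega)^{-1}$ is defined there, and its value at $f(X)$
is $\La_A(X)$. Now apply linear functionals dual to $A_1,\dots,A_g$.
\end{proof}

\begin{corollary}\label{cor:minimal}
Let $A\in M_d(\C)^g$ and $B\in M_e(\C)^g$ be minimal and linearly
independent, and let $f:\cD_A\to\cD_B$ be a proper free map with $f(0)=0$
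and $f'(0)=I$. Pad the smaller tuple with zeros to size $\max\{d,e\}$. Then
there is a unitary matrix $C$ such that $B$ is unitarily equivalent to
$CA$, equation \eqref{eq:table} holds, and $f=p_\Xi$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm:codim}\eqref{it:c2}, $\phi_A^\circ$ is a summand of
$\phi_B\circ f$; let $U,V$ be the isometries in \eqref{eq:summand}. The
linear terms show that $U(\ran A)\subset\ran B$ and
$V(\ran A^*)\subset\ran B^*$. The same argument applies to $f^{-1}$, so by
counting dimensions both inclusions are equalities. Thus
$\phi_B\circ f=U\phi_A^\circ V^*$. After padding, extend $U$ and $V$ to
unitaries and put $C=V^*U$. Then $\phi_{V^*BV}\circ f=C\phi_A$. The linear
terms give $V^*BV=CA$, and Proposition \ref{prop:ct} gives the rest.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:codim}}]
Write $\cU=\cD_{A'}$ and let $\psi$ be an envelope of $\phi_{A'}$. We first
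find a tuple $A$ and isometries $U,V$ with
\begin{equation}\label{eq:tight}
 \cD_A=\cU,\qquad\phi_A=U\psi V^*.
\end{equation}
Since $\psi$ is a summand of some $\phi_{\pi(A')}$, Lemma \ref{lem:julia}
and Lemma \ref{lem:nil}\eqref{it:det} provide such a tuple. It consists of
matrices if $K_1$ and $K_2$ are finite dimensional.

Next we show that every minimal tuple $A\in M_d(\C)^g$ for $\cU$ satisfies
\eqref{eq:tight}. By Theorem \ref{thm:env}, $\psi$ is a summand of
$\phi_A$, with isometries $U,V$ say. Let $\cR$ be the span of the ranges of
the operators $w(A)V$, and $\cR'$ that of the operators $w(A)^*U$, over all
nonempty words $w$. By \eqref{eq:summand}, $\cR\subset\ran U$ and
$\cR'\subset\ran V$. Therefore
\begin{equation}\label{eq:red}
 A_j(\cR+\cR')\subset\cR,\qquad A_j^*(\cR+\cR')\subset\cR',
\end{equation}
so $\cR+\cR'$ reduces $A$. Let $A^0$ be the restriction of $A$ to this
subspace. Then $\psi=U^*(\phi_{A^0}\oplus0)V$, whence
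$\cN(\phi_{A^0})\subset\cN(\psi)=\cN(\phi_A)$. By Lemma
\ref{lem:nil}\eqref{it:det}, $\cD_{A^0}\subset\cD_A$, and the reverse
inclusion is clear. Minimality forces $\cR+\cR'=\C^d$. Now \eqref{eq:red}
gives $\ran A\subset\ran U$ and $\ran A^*\subset\ran V$. Hence
$\phi_A=UU^*\phi_AVV^*=U\psi V^*$.

Fix any $A$ satisfying \eqref{eq:tight}. Then $\phi_A^\circ$ is a summand
of $\psi$. The map $f$ is analytic by Proposition \ref{prop:auto}. If it is
proper, then $\cN(\phi_B\circ f)=\cN(\phi_{A'})$ by Lemma
\ref{lem:nil}\eqref{it:prop}. Theorem \ref{thm:env} now gives the forward
implication in \eqref{it:c1}, as well as \eqref{it:c2}.

Conversely, suppose $\phi_A^\circ$ is a summand of $\phi_{\pi(B)}\circ f$.
The identities \eqref{eq:summand} continue analytically to all of $\cU$,
so $\|\phi_A(X)\|\le\|\phi_B(f(X))\|$ there. Hence the preimage of a
compact subset of $\cD_B(n)$ is a closed subset of
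\[
 \{X\in\cD_A(n):\|\phi_A(X)\|\le r\}
\]
for some $r<1$. On this set \eqref{eq:cayley} gives
$\|\La_A(X)\|\le r/(1-r)$ and $L_A(X)\succeq\frac14(1-r^2)I$. Since $A$ is
linearly independent, the set is compact. So $f$ is proper.
\end{proof}

\section{Examples in One Variable}
\label{sec:examples}

When $g=1$ every scalar $\xi$ is convexotonic, and
$p_\xi(x)=x(1-\xi x)^{-1}$. So Theorem \ref{thm:main} says that proper free
maps between line-free matrix convex domains in one variable are M\"obius
maps. For instance, the self-maps $f_\theta$ of \cite[\S5.2]{HKM} are
$e^{i\theta}p_\xi$ with $\xi=e^{i\theta}-1$. We give two further
illustrations.

\subsection{The Disc and the Half-plane}

Let
\[
 A=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
 C=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\text{so that}\quad
 CA=\begin{pmatrix}0&0\\0&1\end{pmatrix}.
\]
Then $A(C-I)A=A$, and $x(1-x)^{-1}$ maps $\cD_A=\{X:\|X\|<1\}$ onto
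$\cD_{CA}=\{X:I+X+X^*\succ0\}$. The minimal tuples of these two domains
have sizes $2$ and $1$. Thus the padding in Corollary \ref{cor:minimal}
cannot be avoided.

\subsection{Non-commutative Ellipses}

In \cite[\S5.3]{HKM} a computer calculation shows that one particular LMI
domain, whose first level is an ellipse, has no proper self-map with
$f(0)=0$ and $f'(0)=i$. Theorem \ref{thm:main} handles all such domains at
once.

\begin{proposition}
Let $\cU\subset M(\C)$ be a matrix convex domain such that $\cU(1)$ is the
interior of a non-circular ellipse centered at $0$. If $f:\cU\to\cU$ is a
proper free map with $f(0)=0$, then $f(x)=\pm x$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:main}, $f$ is bianalytic and
$f(x)=\lambda x(1-\xi x)^{-1}$. By the Riemann mapping theorem, the
conformal automorphisms of $\cU(1)$ that fix $0$ commute with one another.
One of them is $z\mapsto-z$. So $f$ is odd, which forces $\xi=0$. Finally,
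$z\mapsto\lambda z$ preserves the ellipse only for $\lambda=\pm1$.
\end{proof}

\end{document}
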